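\documentclass[11pt]{amsart}
\usepackage{fullpage, amsthm, amsmath, amsfonts, amssymb, url}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\nmlder}{\partial_{\nu}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ppn}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}

\title{A Short Proof of Partial Data Uniqueness for \\ Less Regular Conductivities in Admissible Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodriguez proved that, on an admissible manifold, currents measured on about half of the boundary determine a
conductivity of class $W^{3/2+\eta,2n}$. We give a short proof, which covers all Lipschitz conductivities in $H^s$,
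$s>3/2$. It uses one elementary Carleman estimate for functions vanishing on the boundary, one family of complex
geometrical optics solutions, and the geodesic ray transform without attenuation.
\end{abstract}

\maketitle

\section{Introduction}

The problem of Calder\'on \cite{cald} is to recover the conductivity $\gamma$ of a body from the currents produced by
voltages applied to its surface. We model the body by a compact Riemannian manifold $(M,g)$ of dimension $n\geq 3$ with
smooth boundary and outer unit normal $\nu$. A voltage $f\in H^{1/2}(\partial M)$ induces the potential $u\in H^1(M)$ with
\[
\diver_g(\gamma\nabla_g u)=0\quad\text{in } M,\qquad u=f\quad\text{on }\partial M,
\]
and the measurements are described by the Dirichlet--to--Neumann map $\Lambda_\gamma f=\gamma\nmlder u|_{\partial M}$.

For Euclidean domains and data on the whole boundary, uniqueness is due to Sylvester and Uhlmann \cite{su}. It was
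extended to conductivities with about $3/2$ derivatives in \cite{brown,ppu}, and to $C^1$ and Lipschitz conductivities in
\cite{ht,cr}. Bukhgeim and Uhlmann \cite{bu} showed that, for $C^2$ conductivities, it suffices to measure currents on
slightly more than half of the boundary. Knudsen \cite{knu} and Zhang \cite{zhang} lowered the regularity in that result,
while Kenig, Sj\"ostrand, and Uhlmann \cite{ksu} reduced the measurement set by means of a logarithmic weight. Rodriguez
\cite{rod} carried Knudsen's theorem over to the following manifolds, introduced in \cite{dksu}, and thereby lowered the
regularity for the logarithmic weight as well.

\begin{defn}
A compact manifold $(M_0,g_0)$ is simple if its boundary is strictly convex and each exponential map $\exp_\omega$,
$\omega\in M_0$, takes its maximal domain diffeomorphically onto $M_0$. We call $(M,g)$ admissible if there are a simple
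manifold $(M_0,g_0)$ of dimension $n-1$ and a smooth function $c>0$ with $M\subseteq\R\times M_0^{int}$ and
$g=c(e\oplus g_0)$, where $e=dx_1^2$.
\end{defn}

Our aim is a simpler proof of the main theorem of \cite{rod}. We state it for a larger class of conductivities, since this
costs nothing.

\begin{thm}\label{thm1}
Let $(M,g)$ be admissible, let $\varphi(x)=x_1$, and for some $\epsilon>0$ put
\[
\partial M_{-,\epsilon}=\{x\in\partial M:\nmlder\varphi(x)<\epsilon\}.
\]
Let $\gamma_1,\gamma_2$ be positive Lipschitz functions on $M$ which belong to $H^s(M)$ for some $s>3/2$, and which satisfy
$\gamma_1=\gamma_2$ and $\nmlder\gamma_1=\nmlder\gamma_2$ on $\partial M$. If
\[
\Lambda_{\gamma_1}f=\Lambda_{\gamma_2}f\quad\text{on }\partial M_{-,\epsilon}\quad\text{for all } f\in H^{1/2}(\partial M),
\]
then $\gamma_1=\gamma_2$.
\end{thm}

By Sobolev embedding, $W^{3/2+\eta,2n}(M)\subseteq C^1(M)\cap H^s(M)$ for $3/2<s<3/2+\eta$. Thus Theorem \ref{thm1}
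contains \cite[Theorem 1.2]{rod}. As in that paper, there is a Euclidean consequence.

\begin{thm}\label{thm2}
The statement of Theorem \ref{thm1} remains true if $M=\overline\Omega$, where $\Omega\subset\R^n$ is a smooth bounded
domain with the Euclidean metric, and $\varphi(x)=\log|x-x_0|$ with $x_0$ outside the convex hull of $\overline\Omega$.
\end{thm}

Theorem \ref{thm2} is already known in this regularity class, from the work of Krupchyk and Uhlmann \cite{ku}. Their paper
and \cite{rod} are the closest to ours. The recent preprints \cite{cjlt,oai} on arbitrary manifolds concern smooth
coefficients, and we do not use them.

The proofs in \cite{knu,rod,ku} conjugate the two equations by smooth approximations of $\gamma_j^{1/2}$, an idea from
\cite{ppu}. These approximations differ on $\partial M$. One then needs a Carleman estimate for functions with nonzero
boundary values, and much of the work goes into bounding its boundary terms. Our argument rests on two observations.

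First, one can smooth $\gamma_1^{-1/2}$ and $\gamma_2^{-1/2}$ so that the results \emph{coincide near} $\partial M$. We use
them only as amplitudes of approximate solutions, leaving the equations alone. The function to which the Carleman estimate
is applied then vanishes on $\partial M$, its normal derivative vanishes on $\partial M_{-,\epsilon}$, and there are no
boundary errors. The errors in the interior are linear in the amplitude, so $L^2$ bounds on the smoothing suffice.

Second, Green's formula can be applied with an approximate solution as the test function. Hence only one family of complex
geometrical optics (CGO) solutions has to be constructed, and two remainders are never multiplied together. This removes the
fractional Sobolev product estimate and the trace bounds for CGO remainders used in \cite{rod}. The Green operator of
\cite{ksau}, with its exceptional parameters, is not needed either.

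The remaining ideas are borrowed. Boundary Carleman estimates, convexified weights, and solvability by duality come from
\cite{bu,ksu,dksu}. The phase and the transport equation are those of \cite{dksu}. Our polynomial amplitudes are a version
of the differentiation at zero attenuation in \cite{dkls}, and the elliptic regularity argument for the ray transform is
that of \cite{dks,rod}. Beyond textbook facts on Sobolev spaces and elliptic operators, we quote only two classical
properties of the geodesic ray transform, stated in Proposition \ref{classical}. Their attenuated analogues are quoted in
\cite{rod}.

Section 2 proves the Carleman estimate, Section 3 builds the approximate and exact solutions, and Section 4 proves the two
theorems. The lemma involving the ray transform is proved in Appendix A.

\section{Carleman Estimate}

We may assume that $c=1$. Indeed, with $\tilde g=e\oplus g_0$ and $\tilde\gamma=c^{(n-2)/2}\gamma$ we have
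\[
\diver_g(\gamma\nabla_g u)=c^{-n/2}\diver_{\tilde g}(\tilde\gamma\nabla_{\tilde g}u),\qquad
\partial_{\nu_g}=c^{-1/2}\partial_{\nu_{\tilde g}},
\]
so the hypotheses of Theorem \ref{thm1} pass to $\tilde g,\tilde\gamma_1,\tilde\gamma_2$, with $\epsilon$ replaced by
$\epsilon\min c^{1/2}$. From now on $g=e\oplus g_0$, and we drop the subscript $g$. The metric $\la\cdot,\cdot\ra$ is
extended bilinearly to complex vectors. We write $\|\cdot\|$ for the norm of $L^2(M)$, and
\[
\|u\|_\tau=\|e^{-\tau x_1}u\|,\qquad \|u\|_{\tau,\partial M}=\|e^{-\tau x_1}u\|_{L^2(\partial M)}.
\]
Constants implicit in $\lesssim$ do not depend on $\tau$. In this section $\gamma$ is any positive Lipschitz function on
$M$, and
\[
L=\gamma^{-1}\diver(\gamma\nabla\,\cdot\,)=\Delta+\la A,\nabla\ra,\qquad A=\nabla\log\gamma\in L^\infty(M).
\]

\begin{ppn}\label{carl}
Let $|\tau|$ be large. If $z\in H^2(M)\cap H^1_0(M)$ and $\nmlder z=0$ on the part of $\partial M$ where
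$\tau\nmlder\varphi<0$, then
\begin{equation}\label{carlest}
\tau^2\|z\|_\tau^2+\int_{\partial M}|\tau\nmlder\varphi|\,e^{-2\tau x_1}|\nmlder z|^2\,dS\lesssim\|Lz\|_\tau^2 .
\end{equation}
\end{ppn}

\begin{proof}
Since $L$ is real, we may take $z$ real. Put
\[
K=1+4\|A\|_{L^\infty}^2,\qquad \Phi=\tau x_1-\tfrac12Kx_1^2,\qquad h=\partial_1\Phi=\tau-Kx_1,\qquad v=e^{-\Phi}z.
\]
For large $|\tau|$ we have $h/\tau\geq1/2$ and $h^2\geq K$ on $M$. Moreover $e^{-\Phi}\Delta z=Sv+Tv$, where
\[
Sv=\Delta v+h^2v,\qquad Tv=2h\,\partial_1v-Kv .
\]
As the metric is a product, for smooth $v$ we have
\[
\la\nabla v,\nabla Tv\ra=\partial_1\big(h|\nabla v|^2\big)-2K(\partial_1v)^2,\qquad
h^2v\,Tv=\partial_1(h^3v^2)+2Kh^2v^2 .
\]
On $\partial M$ we have $v=0$, $|\nabla v|=|\nmlder v|$, and $Tv=2h(\nmlder\varphi)\nmlder v$. Integration by parts
therefore gives
\[
\int_M Sv\,Tv\,dV=B+2K\|\partial_1v\|^2+2K\|hv\|^2,\qquad B=\int_{\partial M}h(\nmlder\varphi)(\nmlder v)^2\,dS,
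\]
and by density this holds for all $v\in H^2(M)\cap H^1_0(M)$. Hence
$\|e^{-\Phi}\Delta z\|^2\geq\|Sv\|^2+4K\|hv\|^2+2B$. In addition,
\[
K\|\nabla v\|^2=K\|hv\|^2-K\int_M v\,Sv\,dV\leq K\|hv\|^2+\tfrac14K^2\|v\|^2+\|Sv\|^2\leq2K\|hv\|^2+\|Sv\|^2 .
\]
Combining the two inequalities and using $e^{-\Phi}\nabla z=\nabla v+hv\nabla\varphi$, we get
\[
K\big(\|\nabla v\|^2+\|hv\|^2\big)+2B\leq\|e^{-\Phi}\Delta z\|^2
\leq2\|e^{-\Phi}Lz\|^2+4\|A\|_{L^\infty}^2\big(\|\nabla v\|^2+\|hv\|^2\big).
\]
By the choice of $K$, it follows that $\|hv\|^2+2B\leq2\|e^{-\Phi}Lz\|^2$. The integrand of $B$ is nonnegative by the
assumption on $\nmlder z$, and $e^{-\Phi}$ is comparable to $e^{-\tau x_1}$ uniformly in $\tau$. This proves
\eqref{carlest}.
\end{proof}

\begin{cor}\label{solv}
For large $\tau$ and every $f\in L^2(M)$, the equation $LR=f$ has a solution $R\in H^2(M)$ with
$\tau\|R\|_\tau+\|\nabla R\|_\tau\lesssim\|f\|_\tau$.
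\end{cor}

\begin{proof}
Choose a compact smooth domain $N\subseteq\R\times M_0^{int}$ with $M\subseteq N^{int}$. Extend $\gamma$ to a positive
Lipschitz function on $N$, and extend $f$ by zero. In this proof norms are taken over $N$. Proposition \ref{carl}, applied
on $N$ with parameter $-\tau$, shows that
\[
\Big|\int_N\gamma f\psi\,dV\Big|\lesssim\tau^{-1}\|f\|_\tau\|\gamma L\psi\|_{-\tau},\qquad\psi\in C_0^\infty(N^{int}).
\]
By the Hahn--Banach theorem there is $R\in L^2(N)$ with $\tau\|R\|_\tau\lesssim\|f\|_\tau$ and
$\int_N\gamma R\,L\psi\,dV=\int_N\gamma f\psi\,dV$ for all such $\psi$. This says that
$\Delta(\gamma R)=\diver(\gamma RA)+\gamma f\in H^{-1}_{loc}$, so $R\in H^1_{loc}(N^{int})$. The equation can then be
written as $\Delta R=f-\la A,\nabla R\ra$, whence $R\in H^2_{loc}(N^{int})$. Finally, take a real
$\chi\in C_0^\infty(N^{int})$ equal to $1$ on $M$. Multiplying the equation by $\chi^2e^{-2\tau x_1}\overline R$ and
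integrating by parts gives
\[
\|\chi\nabla R\|_\tau^2\lesssim\tau\|R\|_\tau\|\chi\nabla R\|_\tau+\|f\|_\tau\|R\|_\tau,
\]
so that $\|\chi\nabla R\|_\tau\lesssim\|f\|_\tau$.
\end{proof}

\section{CGO Solutions}

Let $\gamma_1,\gamma_2$ be as in Theorem \ref{thm1}, where we may assume $3/2<s<2$. Write $L_j$ and $A_j$ for the operator
and vector field associated with $\gamma_j$, and put $\alpha_j=\gamma_j^{-1/2}$. Then
\begin{equation}\label{cancel}
2\nabla\alpha_j+\alpha_jA_j=0 .
\end{equation}
All asymptotic statements refer to $\tau\to+\infty$.

\begin{lem}\label{smooth}
There are real functions $\alpha_{1,\tau},\alpha_{2,\tau}\in C^\infty(M)$, equal to each other in a neighborhood of
$\partial M$ depending on $\tau$, such that
\begin{equation}\label{smoothest}
\tau\|\alpha_{j,\tau}-\alpha_j\|_{H^1(M)}+\|\alpha_{j,\tau}\|_{H^2(M)}\lesssim\tau^{2-s}=o(\tau^{1/2}),\qquad j=1,2.
\end{equation}
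\end{lem}

\begin{proof}
Multiplication by a Lipschitz function preserves $H^{s-1}(M)$ and commutes with the trace. Since
$\nabla\alpha_j=-\frac12\gamma_j^{-3/2}\nabla\gamma_j$, we see that $\alpha_j\in H^s(M)$, and that $d=\alpha_1-\alpha_2$
satisfies $d=\nmlder d=0$ on $\partial M$. As $3/2<s<2$, the extension of such a function by zero belongs to $H^s$
\cite[Chapter 1, Theorems 11.4 and 11.5]{lm}. Extend $d$ in this way, and take any real $H^s$ extension of $\alpha_2$.

We mollify both extensions, using a partition of unity and coordinates $y$ in which $M$ is locally $\{y_n\geq0\}$. Fix a
real $\psi\in C_0^\infty(\{y_n>0\})$ with integral $1$, and for $w\in H^s(\R^n)$ let $w_\tau=w*\tau^n\psi(\tau\,\cdot)$.
With $t=(1+|\xi|^2)^{1/2}/\tau$ and $\tau\geq1$,
\[
|1-\widehat\psi(\xi/\tau)|\lesssim\min(1,t)\leq t^{s-1},\qquad|\widehat\psi(\xi/\tau)|\lesssim\min(1,t^{-1})\leq t^{s-2}.
\]
Plancherel's theorem gives $\tau\|w_\tau-w\|_{H^1}+\|w_\tau\|_{H^2}\lesssim\tau^{2-s}\|w\|_{H^s}$. If $w$ is supported in
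$\{y_n\geq0\}$, then $w_\tau$ is supported in $\{y_n>0\}$. Summing the local pieces, we obtain smoothings
$\alpha_{2,\tau}$ of $\alpha_2$ and $d_\tau\in C_0^\infty(M^{int})$ of $d$. Set $\alpha_{1,\tau}=\alpha_{2,\tau}+d_\tau$.
\end{proof}

For $\omega\in\partial M_0$, let $S^+_\omega$ be the open hemisphere of inward unit vectors at $\omega$. Because $M_0$ is
simple, each $x'\in M_0^{int}$ is uniquely of the form $\exp_\omega(r\theta)$ with $r>0$ and $\theta\in S^+_\omega$. Define
$J>0$ by $dV_{g_0}=J\,dr\,d\theta$. The functions $r,\theta,J$ are smooth in $(\omega,x')\in\partial M_0\times M_0^{int}$.

Fix $\omega$, an integer $k\geq0$, and $b\in C^\infty(S^+_\omega)$. With $\rho=x_1+ir$, put
\begin{equation}\label{defp}
U=e^{\tau\rho}J^{-1/2}\rho^kb(\theta),\qquad V=e^{-\tau\rho}J^{-1/2},\qquad p=UV=(x_1+ir)^k\,b(\theta)J^{-1}.
\end{equation}
Note that $p$ does not depend on $\tau$. Since $\la\nabla\rho,\nabla\rho\ra=0$ and $\Delta\rho=i\partial_r\log J$, every
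smooth $a$ satisfies
\[
e^{\mp\tau\rho}\Delta(e^{\pm\tau\rho}a)=\Delta a\pm2\tau J^{-1/2}(\partial_1+i\partial_r)(J^{1/2}a).
\]
The last term is zero for the amplitudes of $U$ and $V$. Hence, on $M$,
\begin{equation}\label{UV}
|U|+\tau^{-1}|\nabla U|+|\Delta U|\lesssim e^{\tau x_1},\qquad|V|+\tau^{-1}|\nabla V|+|\Delta V|\lesssim e^{-\tau x_1}.
\end{equation}
Our approximate solutions for $L_j$ are
\[
U_j=\alpha_{j,\tau}U,\qquad V_j=\alpha_{j,\tau}V .
\]
By Lemma \ref{smooth}, $U_1=U_2$ and $V_1=V_2$ near $\partial M$.

\begin{ppn}\label{CGO}
For $j=1,2$ we have
\begin{equation}\label{quasi}
\|L_jU_j\|_\tau+\|L_jV_j\|_{-\tau}=o(\tau^{1/2}).
\end{equation}
Moreover, for large $\tau$ the equation $L_2u_2=0$ has a solution $u_2=U_2+R_2\in H^2(M)$ with
\begin{equation}\label{rem}
\tau\|R_2\|_\tau+\|\nabla R_2\|_\tau=o(\tau^{1/2}).
\end{equation}
\end{ppn}

\begin{proof}
For smooth $\alpha$,
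\[
L_j(\alpha U)=\alpha\Delta U+\la2\nabla\alpha+\alpha A_j,\nabla U\ra+(L_j\alpha)U .
\]
By \eqref{cancel} we may replace $\alpha$ by $\alpha-\alpha_j$ in the middle term. Then \eqref{UV} gives
\[
\|L_j(\alpha U)\|_\tau\lesssim\tau\|\alpha-\alpha_j\|_{H^1(M)}+\|\alpha\|_{H^2(M)},
\]
and the same bound holds for $\|L_j(\alpha V)\|_{-\tau}$. Now \eqref{quasi} follows from \eqref{smoothest}. To find $R_2$,
apply Corollary \ref{solv} with $f=-L_2U_2$.
\end{proof}

\section{Uniqueness for Partial Data}

We will use the following density statement, proved in Appendix A.

\begin{lem}\label{dense}
Let $F$ be a compactly supported distribution on $\R\times M_0^{int}$. If $F(p)=0$ for every function $p$ in \eqref{defp},
that is, for all choices of $\omega$, $k$, and $b$, then $F=0$.
\end{lem}

We apply it to the distribution
\[
Q(p)=\int_M\big\la A_1-A_2,\;2\nabla p-p(A_1+A_2)\big\ra\,dV .
\]

\begin{lem}\label{main}
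Under the hypotheses of Theorem \ref{thm1}, $Q(p)=0$ for every $p$ in \eqref{defp}.
\end{lem}

\begin{proof}
Let $E_j=\int_M\gamma_j\la\nabla U_j,\nabla V_j\ra\,dV$. We compute the limit of $E_1-E_2$ in two ways.

\smallskip
\noindent\textbf{Claim 1:} $E_1-E_2\to-\frac14Q(p)$.

For real $\alpha$,
\[
\la\nabla(\alpha U),\nabla(\alpha V)\ra=\alpha^2\la\nabla U,\nabla V\ra+\alpha\la\nabla\alpha,\nabla p\ra+|\nabla\alpha|^2p .
\]
By \eqref{UV}, $2\la\nabla U,\nabla V\ra=\Delta p-U\Delta V-V\Delta U$ is bounded uniformly in $\tau$. By
\eqref{smoothest}, $\alpha_{j,\tau}\to\alpha_j$ in $H^1(M)$, and in particular $\gamma_j\alpha_{j,\tau}^2\to1$ in $L^1(M)$.
Using \eqref{cancel}, we find
\[
E_j=\int_M\Big(\la\nabla U,\nabla V\ra-\tfrac12\la A_j,\nabla p\ra+\tfrac14|A_j|^2p\Big)\,dV+o(1).
\]
Subtraction proves the claim.

\smallskip
\noindent\textbf{Claim 2:} $E_1-E_2\to0$.

Take $u_2=U_2+R_2$ from Proposition \ref{CGO}, and let $u_1$ solve $L_1u_1=0$ with $u_1=u_2$ on $\partial M$. Then
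$u_1\in H^2(M)$, because $u_1-u_2\in H^1_0(M)$ and $\Delta(u_1-u_2)\in L^2(M)$. Put
\[
R_1=u_1-U_1,\qquad z=R_1-R_2 .
\]
Near $\partial M$ we have $U_1=U_2$, and so $z=u_1-u_2$. Thus $z=0$ on $\partial M$. Since $\gamma_1=\gamma_2$ on
$\partial M$, the hypothesis on $\Lambda_{\gamma_j}$ gives $\nmlder z=0$ on $\partial M_{-,\epsilon}$. In the interior,
\[
L_1z=-L_1U_1+L_2U_2-\la A_1-A_2,\nabla R_2\ra,
\]
so $\|L_1z\|_\tau=o(\tau^{1/2})$ by \eqref{quasi} and \eqref{rem}. As $\nmlder\varphi\geq\epsilon$ outside
$\partial M_{-,\epsilon}$, Proposition \ref{carl} yields $\|z\|_\tau=o(\tau^{-1/2})$ and
$\|\nmlder z\|_{\tau,\partial M}=o(1)$. Together with \eqref{rem}, this shows that
\begin{equation}\label{small}
\|R_1\|_\tau+\|R_2\|_\tau=o(\tau^{-1/2}),\qquad\|\nmlder z\|_{\tau,\partial M}=o(1).
\end{equation}

Now substitute $U_j=u_j-R_j$ in $E_j$. Green's formula and $L_ju_j=0$ give
\[
E_j=\int_{\partial M}\gamma_j\big(V_j\nmlder u_j-R_j\nmlder V_j\big)\,dS+\int_M\gamma_jR_j\,L_jV_j\,dV .
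\]
The last integral is $o(\tau^{-1/2})\,o(\tau^{1/2})=o(1)$ by \eqref{small} and \eqref{quasi}. The boundary values of
$\gamma_j$, $V_j$, $\nmlder V_j$, and $R_j$ do not depend on $j$. Hence
\[
E_1-E_2=\int_{\partial M}\gamma_1V_1\,\nmlder z\,dS+o(1).
\]
By \eqref{UV} and the trace theorem, $\|V_1\|_{-\tau,\partial M}\lesssim\|\alpha_{1,\tau}\|_{H^1(M)}\lesssim1$. So the
remaining integral tends to zero by \eqref{small}. This proves Claim 2, and with it the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemmas \ref{dense} and \ref{main} show that $Q(p)=0$ for all $p\in C^\infty(M)$, and hence, by density, for all
$p\in H^1(M)$. Choose the Lipschitz function $p=(\gamma_1\gamma_2)^{1/2}\log(\gamma_1/\gamma_2)$. It satisfies
$2\nabla p-p(A_1+A_2)=2(\gamma_1\gamma_2)^{1/2}(A_1-A_2)$, so
\[
0=Q(p)=2\int_M(\gamma_1\gamma_2)^{1/2}|A_1-A_2|^2\,dV .
\]
Thus $\gamma_1/\gamma_2$ is constant on each component of $M$. Every component meets $\partial M$, where the ratio equals
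$1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the change of variables from \cite{rod}. After a rigid motion, $x_0=0$ and $\overline\Omega\subseteq\{x_n>0\}$. The
map $x\mapsto(\log|x|,x/|x|)$ sends $\overline\Omega$ into $\R\times M_0^{int}$, where $M_0\subset S^{n-1}$ is a closed cap
smaller than a hemisphere, and therefore simple. It turns the Euclidean metric into $|x|^2(e\oplus g_{S^{n-1}})$ and
$\varphi$ into the first coordinate. So Theorem \ref{thm1} applies.
\end{proof}

\appendix

\section{}

Here we prove Lemma \ref{dense}. For $f\in C_0^\infty(M_0^{int})$, the geodesic ray transform is the smooth bounded
function
\[
If(\omega,\theta)=\int_0^{\ell(\omega,\theta)}f(\exp_\omega r\theta)\,dr,\qquad\omega\in\partial M_0,\quad\theta\in S^+_\omega,
\]
where $\ell(\omega,\theta)$ is the length of the geodesic. Let $I^*$ be the adjoint of $I$ with respect to the measures
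$dV_{g_0}$ and $\mu\,d\theta\,d\omega$. Here $d\omega$ is the surface measure of $\partial M_0$, and $\mu(\omega,\theta)>0$
is the inner product of $\theta$ with the inward unit normal.

\begin{ppn}\label{classical}
Let $(M_0,g_0)$ be simple.
\begin{enumerate}
\item[(i)] If $f\in C_0^\infty(M_0^{int})$ and $If=0$, then $f=0$.
\item[(ii)] $I^*I$ is an elliptic pseudodifferential operator of order $-1$ in $M_0^{int}$.
\end{enumerate}
\end{ppn}

Part (i) goes back to Mukhometov; it is the case of zero attenuation in \cite[Theorem 7.1]{dksu}. Part (ii) is
\cite[Lemma 3.1]{pu}.

\begin{proof}[Proof of Lemma \ref{dense}]
Define compactly supported distributions on $M_0^{int}$ by $F_k(f)=F\big(x_1^kf(x')\big)$. We show by induction that they
all vanish. Let $k\geq0$, and assume that $F_m=0$ for $m<k$. Expanding $(x_1+ir)^k$ in the hypothesis, we obtain
\begin{equation}\label{moment}
F_k\big(b(\theta)J^{-1}\big)=0\qquad\text{for all }\omega\in\partial M_0,\ b\in C^\infty(S^+_\omega).
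\end{equation}
For each $\omega$ we have $dr\,d\theta=J^{-1}dV_{g_0}$. Making this change of variables in the definition of the adjoint
gives
\[
I^*If(x')=\int_{\partial M_0}(\mu\,If)\big(\omega,\theta(\omega,x')\big)\,J(\omega,x')^{-1}\,d\omega,
\qquad f\in C_0^\infty(M_0^{int}).
\]
The integrand is smooth in $(\omega,x')$, so $F_k$ may be applied under the integral sign. For fixed $\omega$ it is one of
the functions in \eqref{moment}. Hence $F_k(I^*If)=0$ for all $f$. Since $I^*I$ is real and symmetric, this means that
$I^*IF_k=0$ in $M_0^{int}$. By (ii), $F_k\in C_0^\infty(M_0^{int})$. We may therefore take $f=\overline{F_k}$, which gives
$\int|IF_k|^2\mu\,d\theta\,d\omega=0$. By (i), $F_k=0$, and the induction is complete.

Thus $F$ annihilates every polynomial in $x_1$ with coefficients in $C^\infty(M_0^{int})$. These are dense in
$C^\infty(\R\times M_0^{int})$ by the Weierstrass theorem, so $F=0$.
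\end{proof}

\end{document}
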